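# Asymptotically sharp Turán-type reverse Markov inequalities for polynomials with restricted zeros

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M_{n,k}$ be the infimum of $\|P'\|_{[-1,1]}/\|P\|_{[-1,1]}$ over the complex polynomials $P\not\equiv0$ of degree at most $n$ that vanish somewhere in $[-1,1]$ and have at least $n-k$ zeros in the closed upper half of the unit disk. Erdélyi found the order of magnitude of $M_{n,k}$. We prove the asymptotic formula
$$M_{n,k}=\frac{n}{2\sqrt{k(n-k)}}\left(1+O(k^{-2/3})\right),\qquad 1\le k\le n/34,$$
and we show that $M_{n,0}=\sqrt{n/e}+O(n^{-1/2})$. For all $0\le k\le n$ we prove that $M_{n,k}\ge\frac14\sqrt{n/(k+1)}$, where no constant larger than $1/\sqrt{12}$ is admissible. We also show that $k/n=1/3$ is the threshold beyond which the restriction on the zeros has asymptotically no effect.

## 1. Introduction and Notation

We write $\mathcal P_n^c$ for the complex polynomials of degree at most $n$, $\|f\|_E$ for the supremum of $|f|$ on $E$, and $\|f\|:=\|f\|_{[-1,1]}$. Put
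$$D^+:=\{z\in\mathbb C:\ |z|\le1,\ \operatorname{Im}z\ge0\}.$$
For $n\ge1$ and $0\le k\le n$, the class $\mathcal F_{n,k}^c$ consists of those $P\in\mathcal P_n^c$ that have at least $n-k$ zeros in $D^+$, counted with multiplicity. Let
$$M_{n,k}:=\inf\left\{\frac{\|P'\|}{\|P\|}:\ 0\not\equiv P\in\mathcal F_{n,k}^c,\ P\text{ has a zero in }[-1,1]\right\}.$$
Let $M^*_{n,k}$ be the same infimum with $D^+$ replaced by $[-1,1]$. Both quantities are nonincreasing in $k$, and $1/2\le M_{n,k}\le M_{n,k}^*$. All constants implied by the symbol $O$ are absolute.

Turán [T-39] showed that $M^*_{n,0}\ge\sqrt n/6$. Erőd [E-39] computed $M_{n,0}^*$ exactly, and his result gives $M^*_{n,0}\sim\sqrt{n/e}$. For the corresponding problem on convex sets in the plane see Révész [R-06] and Komarov [K-25].

Komarov [K-19] extended Turán's inequality to zeros in the half-disk by proving that
$$M_{n,0}\ge\frac{2}{3\sqrt{210e}}\sqrt n=0.0279\ldots\sqrt n.\tag{1.1}$$
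Erdélyi [E-21] then allowed $k$ unrestricted zeros. His main theorem states that
$$c_1\left(\frac n{k+1}\right)^{1/2}\le M_{n,k}\le c_2\left(\frac n{k+1}\right)^{1/2},\qquad 0\le k\le n,\tag{1.2}$$
with absolute constants $c_1,c_2>0$. For $k\ge1$ his explicit lower bound is $\frac1{808}\sqrt{(n-k)/k}$ in the preprint, and $\frac1{448}\sqrt{(n-k)/(2k)}$ in the journal version as quoted in [K-22].

The lower bounds in (1.1) and (1.2) depend on an estimate of Govorov and Lapenko [GL-78] for the measure of the set where a logarithmic derivative is small. Komarov later derived from them inequalities for zeros in the whole disk [K-22], and he extended (1.1) to $L_q$ norms of $P$ [K-24]. We know of no improvement of the constants above, and of no earlier asymptotic formula for $M_{n,k}$.

In this paper we obtain such formulas. In place of measure estimates we sum a suitable harmonic function over the zeros of $P$.

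## 2. New Results

Our main result turns the two bounds in (1.2) into one asymptotic equality.

**Theorem 2.1.** *Uniformly for $1\le k\le n/34$ we have*
$$M_{n,k}=\frac{n}{2\sqrt{k(n-k)}}\left(1+O(k^{-2/3})\right).$$

In particular, $M_{n,k}\sim\frac12\sqrt{n/k}$ if $k\to\infty$ and $k/n\to0$. The next theorem has no restriction on $k$ and nearly determines the best $c_1$ in (1.2).

**Theorem 2.2.** *For all $0\le k\le n$ we have*
$$\frac14\left(\frac n{k+1}\right)^{1/2}\le M_{n,k}\le\sqrt6\left(\frac n{k+1}\right)^{1/2}.$$
*The constant $1/4$ cannot be replaced by a number larger than $1/\sqrt{12}=0.288\ldots$.*

For $k=0$, Erőd's asymptotic constant persists in the half-disk. Thus the asymptotically sharp constant in (1.1) is $e^{-1/2}=0.606\ldots$.

**Theorem 2.3.** *If $n\ge9$ and $P\in\mathcal F_{n,0}^c$, then*
$$\|P'\|\ge\left(\frac{n-1}e\right)^{1/2}\|P\|.$$
*Moreover, $M_{n,0}=\sqrt{n/e}+O(n^{-1/2})$.*

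We can also locate the point at which the trivial bound $1/2$ becomes sharp.

**Theorem 2.4.** *Let $n\to\infty$ and $k/n\to\theta$. If $\theta<1/3$, then $\liminf M_{n,k}>1/2$. If $\theta>1/3$, then $M_{n,k}\to1/2$.*

For zeros restricted to the interval we obtain a formula in the whole range of $k$. Let
$$g(t):=t(2-t)\quad(0\le t\le1),\qquad g(t):=1\quad(t\ge1).$$
This function is nondecreasing, and $g(\lambda t)\le\lambda g(t)$ for $\lambda\ge1$.

**Theorem 2.5.** *Uniformly for $1\le k\le n$ we have*
$$M^*_{n,k}=\min\left\{\frac1{\sqrt{g(k/n)}},\ \frac1{2g(k/n)}\right\}\left(1+O(k^{-2/3})\right).$$

Hence $M_{n,k}\sim M^*_{n,2k}$ as $k\to\infty$ with $k\le n/34$. In this range, passing from the interval to the half-disk has the same effect as doubling the number of unrestricted zeros.

We do not determine the asymptotic constant for a fixed $k\ge1$, nor the limit of $M_{n,k}$ when $k/n\to\theta\in(1/34,1/3]$.

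## 3. Lemmas

Let $I=[\alpha,\beta]$ with $-1<\alpha<\beta\le1$. Write $\alpha=\cos(\sigma+\eta)$ and $\beta=\cos(\sigma-\eta)$, where $0\le\sigma-\eta<\sigma+\eta<\pi$. With $I$ we associate the numbers
$$r:=\frac{\beta-\alpha}2=\sin\sigma\sin\eta,\qquad\kappa:=\cos\eta,\qquad\xi:=\frac{\cos\sigma}{\cos\eta},\qquad\tau:=\frac{\sin\eta}{\sin\sigma}.$$
Then $0<\kappa<1$, $0<\tau\le1$, $\xi\in I$, and
$$r^2\le1-\kappa^2=\tau r,\qquad\alpha+\beta=2\kappa^2\xi,\qquad1+\alpha\beta=\kappa^2(1+\xi^2).\tag{3.1}$$
If $\beta=1$, then $\tau=\xi=1$.

For $z\notin I$ and $\alpha<x<\beta$ define
$$\psi(z):=\operatorname{Im}\int_I\frac{dt}{t-z},\qquad K(z):=\operatorname{Re}\frac{z-\xi}{\sqrt{(z-\alpha)(z-\beta)}},\qquad h(x):=\frac{x-\xi}{\sqrt{(x-\alpha)(\beta-x)}}.$$
The branch is chosen so that $K(\infty)=1$. The number $\psi(z)\in(-\pi,\pi)$ is the angle that $I$ subtends at $z$, taken with the sign of $\operatorname{Im}z$. Finally, let
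$$H_A:=\frac A\pi\,\psi+\kappa K,\qquad A\in\{0,1,2\}.$$

**Lemma 3.1.** *We have $K\ge0$ outside $I$, and $H_A\ge1$ on $[-1,1]\setminus I$. If $A=2$, or if $A=1$ and $\tau\le1/2$, then $H_A\ge1$ on $D^+\setminus I$.*

*Proof of Lemma 3.1.* Since $\xi\in I$, the function $K$ is a convex combination of the real parts of the principal square roots of $(z-\alpha)/(z-\beta)$ and of its reciprocal. Hence $K\ge0$, and $\kappa K=\operatorname{Re}\sqrt Z$ with the principal root, where by (3.1)
$$Z:=\frac{\kappa^2(z-\xi)^2}{(z-\alpha)(z-\beta)}=1+\frac{(1-\kappa^2)(1-z^2)}{(z-\alpha)(z-\beta)}.$$
On $[-1,1]\setminus I$ we have $\psi=0$ and $Z\ge1$, so $H_A\ge1$ there.

Now let $z=e^{i\phi}$ with $0<\phi<\pi$. Then $0<\psi\le\pi/2$. Taking the real and imaginary parts of $(z-\beta)(\bar z-\alpha)$ gives
$$|z-\alpha||z-\beta|\cos\psi=1+\alpha\beta-(\alpha+\beta)\cos\phi=\kappa^2|z-\xi|^2,$$
$$|z-\alpha||z-\beta|\sin\psi=2r\sin\phi=r|1-z^2|.$$
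Therefore
$$|Z|=\cos\psi,\qquad|Z-1|=\tau\sin\psi.\tag{3.2}$$
It follows that $2\operatorname{Re}Z=1+|Z|^2-|Z-1|^2\ge2\cos^2\psi$, and so
$$\operatorname{Re}\sqrt Z=\left(\frac{|Z|+\operatorname{Re}Z}2\right)^{1/2}\ge\cos\psi\ge1-\frac{2\psi}\pi.\tag{3.3}$$
Thus $H_2(z)\ge1$.

Suppose that $\tau\le1/2$. By (3.2) we have $1-\cos\psi\le\frac12\sin\psi$, that is, $\cos\psi\ge3/5$. Then (3.2) and (3.3) give
$$1-\operatorname{Re}\sqrt Z\le\frac{|1-Z|}{|1+\sqrt Z|}\le\frac{\psi/2}{8/5}\le\frac\psi\pi.$$
Thus $H_1(z)\ge1$.

In both cases $H_A$ is nonnegative and harmonic in the interior of $D^+$. Since $\psi\to\pi$ when $z$ approaches $(\alpha,\beta)$ from above, the lower limit of $H_A$ is at least $1$ at every boundary point other than $\alpha$ and $\beta$. The minimum principle for functions bounded from below permits finitely many exceptional boundary points, and the lemma follows. ∎

The next lemma is the source of our lower bounds for $k\ge1$. We also use it to locate the zeros of our examples.

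**Lemma 3.2.** *Let $P\in\mathcal P_n^c$ have no zero in $I$. Let $z_1,\dots,z_n$ be its zeros, with $n-\deg P$ of them placed at $\infty$. Then*
$$\sum_{j=1}^nK(z_j)=n-\frac1\pi\int_Ih\operatorname{Re}\frac{P'}P\,dx.\tag{3.4}$$
*If $P\in\mathcal F^c_{n,k}$, then*
$$n(1-\kappa)\le(1+A)k+\frac1\pi\int_I\left|\frac{P'}P\right|\sqrt{A^2+\kappa^2h^2}\,dx\tag{3.5}$$
*holds with $A=2$. It holds with $A=1$ if $\tau\le1/2$, and with $A=0$ if $P$ has at least $n-k$ zeros in $[-1,1]$.*

*Proof of Lemma 3.2.* The Cauchy transform of the arcsine distribution on $I$ is $((z-\alpha)(z-\beta))^{-1/2}$. Hence
$$K(z)=1-\frac1\pi\int_Ih(x)\operatorname{Re}\frac1{x-z}\,dx,$$
and summation over the zeros gives (3.4). Together with the definition of $\psi$ this yields
$$\sum_{j=1}^nH_A(z_j)=\kappa n+\frac1\pi\int_I\left(A\operatorname{Im}\frac{P'}P-\kappa h\operatorname{Re}\frac{P'}P\right)dx.$$
By Lemma 3.1, at least $n-k$ terms on the left are at least $1$, and every term is at least $-A$. Now (3.5) follows from the Cauchy–Schwarz inequality. ∎

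**Lemma 3.3.** *Let $L>0$ and $0<\rho<1$.*

*(a) If $I=[x_0-\rho L,x_0+\rho L]\subset(-1,1)$, then*
$$\frac1\pi\int_I\frac{2+|h(x)|}{L-|x-x_0|}\,dx\le\frac4\pi\log\frac1{1-\rho}+\frac{2\rho}{\sqrt{1-\rho^2}}.$$

*(b) If $x_0\in I=[1-\rho L,1]\subset(-1,1]$, then*
$$\frac1\pi\int_I\frac{\sqrt{4+\kappa^2h(x)^2}}{L-|x-x_0|}\,dx$$
*is at most each of the two numbers*
$$\frac2\pi\log\frac1{1-\rho}+\frac1{\sqrt{1-\rho}}\qquad\text{and}\qquad\max\left\{2,\frac\kappa{\sqrt{1-\rho}}\right\}\frac{\sqrt\rho}\pi\log\frac4{1-\rho}.$$

*Proof of Lemma 3.3.* (a) The summand $2$ gives the logarithmic term. Here $r=\rho L$, and $|x_0+t-\xi|+|x_0-t-\xi|\le2r$ for $0\le t\le r$. So the contribution of $|h|$ is at most
$$\frac{2r}\pi\int_0^r\frac{dt}{(L-t)\sqrt{r^2-t^2}}\le\frac{2r}\pi\int_{-r}^r\frac{dt}{(L-t)\sqrt{r^2-t^2}}=\frac{2r}{\sqrt{L^2-r^2}}.$$

(b) Put $\ell:=\rho L$, $t:=1-x$, and $d:=1-x_0$. Then $h^2=t/(\ell-t)$ increases with $t$. For $0\le s\le\ell$ the set $\{t\in[0,\ell]:|t-d|>s\}$ has measure at most $\ell-s$. By rearrangement, the quantity to be estimated is therefore at most
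$$\frac1\pi\int_0^\ell\left(4+\frac{\kappa^2t}{\ell-t}\right)^{1/2}\frac{dt}{L-t}.$$
The first bound now follows from
$$\frac1\pi\int_0^\ell\left(\frac t{\ell-t}\right)^{1/2}\frac{dt}{L-t}=\frac1{\sqrt{1-\rho}}-1.$$
The second follows from
$$1+\frac{(1-\rho)t}{\ell-t}=\rho\,\frac{L-t}{\ell-t},\qquad\int_0^\ell\frac{dt}{\sqrt{(L-t)(\ell-t)}}=\log\frac{(1+\sqrt\rho)^2}{1-\rho}.\qquad∎$$

**Lemma 3.4.** *Let $1\le k\le n$ and $\theta:=k/n$. Then*
$$1/M_{n,k}\le\left(1+O(k^{-2/3})\right)\max\left\{\sqrt{g(2\theta)},\ 2g(3\theta)\right\},$$
$$1/M^*_{n,k}\le\left(1+O(k^{-2/3})\right)\max\left\{\sqrt{g(\theta)},\ 2g(\theta)\right\}.$$

*Proof of Lemma 3.4.* Let $P$ be admissible for $M_{n,k}$, normalized by $\|P'\|=1$, and let $L:=\|P\|=|P(x_0)|$. Replacing $P(z)$ by $\overline{P(-\bar z)}$ if necessary, we may assume that $x_0\in[0,1]$. As in [E-21], we start from the fact that $|P|$ stays large near $x_0$:
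$$L\le2,\qquad|P(x)|\ge L-|x-x_0|,\quad x\in[-1,1].\tag{3.6}$$

Let $\rho:=1-\frac12k^{-2/3}$. Take $I:=[x_0-\rho L,x_0+\rho L]$ if $1-x_0>\rho L$, and $I:=[1-\rho L,1]$ otherwise. By (3.6), $P$ has no zero in $I$. By Lemma 3.3, the integral in (3.5) is $O(k^{1/3})$. Since $1-\kappa^2=g(1-\kappa)$, we obtain
$$1-\kappa^2\le\left(1+O(k^{-2/3})\right)g((1+A)\theta)$$
for every $A$ allowed in Lemma 3.2. By (3.1) one of the following cases occurs.

- $\beta<1$ and $\tau\le1/2$. Then $\rho L=r\le\sqrt{1-\kappa^2}$, and we take $A=1$.
- $\beta<1$ and $\tau>1/2$. Then $\rho L=r\le2(1-\kappa^2)$, and we take $A=2$.
- $\beta=1$. Then $\rho L=2r=2(1-\kappa^2)$, and we take $A=2$.

This proves the first inequality. For the second we take $A=0$ in all three cases. ∎

We turn to the examples. Let $N\ge2$ be even, let $\nu\ge N$ be an integer, and put
$$m:=\nu-N,\qquad a:=\sqrt{1-m^2/\nu^2}=\sqrt{g(N/\nu)}.$$
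Then $N\le\nu a^2\le2N$. The interval $[-a,a]$ is familiar from the theory of incomplete polynomials; see [LG-96, Chapter 3].

Let $p$ be the orthonormal polynomial of degree $N$ for the weight $w(x):=(1-x^2)^m$ on $[-1,1]$. Denote its positive zeros by $x_1<\dots<x_{N/2}$, and put $x_{-j}:=-x_j$. We use two classical facts from [S-75, §§4.7 and 15.3]. First, the function $u(x):=(1-x^2)^{(m+1)/2}p(x)$ satisfies
$$u''+qu=0,\qquad q(x)=\nu(\nu+1)\frac{b^2-x^2}{(1-x^2)^2},\qquad b^2:=1-\frac{m^2-1}{\nu(\nu+1)}\ge a^2.\tag{3.7}$$
Second, the weights of the Gauss quadrature for $w$ are
$$\lambda_j=\frac{2\nu+1}{(1-x_j^2)p'(x_j)^2}=\frac{(2\nu+1)w(x_j)}{u'(x_j)^2}.\tag{3.8}$$

Let $l_j$ be the fundamental Lagrange polynomials for the $N$ nodes $x_j$. Define polynomials of degree $2\nu$, nonnegative on $[-1,1]$, by
$$G_j(x):=\frac{(1-x^2)^{m+1}}{(1-x_j^2)^{m+1}}\,l_j(x)^2=\frac{u(x)^2}{u'(x_j)^2(x-x_j)^2}.$$
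Inequality (a) below is known from the theory of stable interpolation, which goes back to Fejér [F-32] and to Egerváry and Turán [ET-58]. We include its short proof. The proof of (c) uses the Markov–Stieltjes–Posse argument.

**Lemma 3.5.** *The following statements hold.*

*(a) $\sum_jG_j\le1$ on $[-1,1]$.*

*(b) $\int_{-1}^1(x-x_j)^2G_j\,dx\le\frac1{2\nu}\int_{-1}^1G_j\,dx$.*

*(c) $T:=\sum_{j>0}\int_{-1}^1G_j\,dx=\int_0^1\sum_jG_j\,dx\ge a\left(1-O(N^{-2/3})\right)$.*

*Proof of Lemma 3.5.* (a) Since $u''(x_j)=0$, we have $G_j(x_i)=\delta_{ij}$ and $G_j'(x_i)=0$. So $(1-x^2)^{-m-1}\sum_jG_j$, a polynomial of degree at most $2N-2$, is the Hermite interpolant of $(1-x^2)^{-m-1}$ at the doubled nodes. The derivative of order $2N$ of the latter function is positive on $(-1,1)$, and the remainder formula gives (a).

(b) Write $1-x^2=(1-x_j^2)-2x_j(x-x_j)-(x-x_j)^2$. We have
$$\int_{-1}^1 l_j^2w\,dx=\lambda_j,\qquad\int_{-1}^1(x-x_j)l_j^2w\,dx=0,\qquad\int_{-1}^1(x-x_j)^2l_j^2w\,dx=\frac1{p'(x_j)^2}.$$
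With (3.8) these give
$$\int_{-1}^1G_j\,dx=\frac{2\nu}{u'(x_j)^2}=\frac{2\nu}{2\nu+1}\,\frac{\lambda_j}{w(x_j)}.\tag{3.9}$$
Since $\int_{-1}^1u^2\,dx\le1$, we obtain (b).

(c) Put $X:=x_{N/2}$. Let $Y$ be the polynomial of degree at most $N-2$ that interpolates $f(y):=(1-y)^{-m}$ doubly at $x_1^2,\dots,x_{N/2-1}^2$ and simply at $X^2$. All derivatives of $f$ are nonnegative on $[0,1)$. The remainder formula shows that $Y\ge f$ on $[0,X^2]$, and Newton's formula shows that $Y\ge0$ on $[X^2,1]$. Hence
$$\sum_j\frac{\lambda_j}{w(x_j)}=\sum_j\lambda_jY(x_j^2)=\int_{-1}^1Y(x^2)w(x)\,dx\ge2X.$$
By (3.9) we get $T\ge2\nu X/(2\nu+1)$.

Let $\delta:=(\pi/N)^{2/3}$. We may assume that $\delta<1/2$. On $[a(1-2\delta),a(1-\delta)]$ we have $q\ge\nu^2a^2\delta$. The length of this interval multiplied by $\nu a\sqrt\delta$ is $\nu a^2\delta^{3/2}\ge\pi$. By Sturm's comparison theorem $u$ has a zero in the interval, so $X\ge a(1-2\delta)$. ∎

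**Lemma 3.6.** *There is an absolute constant $C$ such that the following holds for all sufficiently large even $N$ and all $\nu\ge5N$. There is a real polynomial $P$ of degree at most $2\nu$, divisible by $(1-x^2)^{m+2}$, that has at least $2\nu-N-CN^{1/3}$ zeros in $D^+$ and satisfies*
$$\|P'\|\le1,\qquad P(0)\ge a\left(1-CN^{-2/3}\right).$$

*Proof of Lemma 3.6.* Let
$$P(x):=\int_x^1\sum_{j>0}\bigl(G_j(t)-G_{-j}(t)\bigr)\,dt.$$
The integrand is odd, has degree at most $2\nu-1$, and is divisible by $(1-t^2)^{m+1}$. So $P$ is even and has the required degree and divisibility. Lemma 3.5(a) gives $\|P'\|\le1$. Moreover,
$$P(0)=T-2\sum_{j>0}\int_{-1}^0G_j\,dx.\tag{3.10}$$
By Lemma 3.5(b), the points with $|x-x_j|\ge a/2$ contribute at most $2T/(\nu a^2)\le2T/N$ to the sum in (3.10). At the remaining points we have $|x|<a/2$ and $x_j<a/2$.

Since $m\ge4\nu/5$ and $\nu\ge10$, we have $a^2\le b^2<1/2$. By (3.7), $q$ decreases on $[0,a/2]$, and $q\ge\frac34q(0)$ there. Sonin's function $W:=(u')^2+qu^2$ satisfies
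$$W'=q'u^2\le0,\qquad(W/q)'=-q'(u')^2/q^2\ge0$$
on this interval, and $W(0)=q(0)u(0)^2$. Hence, for $|x|\le a/2$ and $0<x_j\le a/2$,
$$u(x)^2\le\tfrac43u(0)^2,\qquad u'(x_j)^2\ge\tfrac34q(0)u(0)^2,\qquad G_j(x)\le\frac2{q(0)(x-x_j)^2}.$$
For these nodes, Sturm's theorem and symmetry give $x_j\ge(j-\frac12)\pi/\sqrt{q(0)}$. Also $\sqrt{q(0)}\ge\nu a\ge N/a$. So the remaining points contribute at most
$$\sum_{0<x_j\le a/2}\frac2{q(0)x_j}=O\left(\frac{a\log N}N\right).$$
By (3.10) and Lemma 3.5(c), we have $P(0)\ge L:=a(1-C_0N^{-2/3})>0$ with an absolute constant $C_0>0$.

It remains to count the zeros. Apply (3.4) with $n=2\nu$ and $I=[-r,r]$, where $r:=(1-N^{-2/3})L$. Here $\xi=0$. Since $|P(x)|\ge L-|x|$ on $I$, Lemma 3.3(a) gives
$$\sum_{j=1}^{2\nu}K(z_j)\le2\nu+O(N^{1/3}).$$
All terms are nonnegative. The zeros at $\pm1$ alone contribute at least
$$\frac{2m}{\sqrt{1-r^2}}=2\nu\left(\frac{1-a^2}{1-r^2}\right)^{1/2}\ge2\nu-4\nu(a^2-r^2)=2\nu-O(N^{1/3}).$$
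For $1<|z|\le\infty$ the binomial series gives
$$K(z)=\operatorname{Re}(1-r^2/z^2)^{-1/2}\ge2-(1-r^2)^{-1/2}\ge2-\sqrt2.$$
Thus only $O(N^{1/3})$ of the $z_j$, including those at $\infty$, lie outside the closed unit disk. Finally, $P$ is real and has at most $2N$ nonreal zeros, so at most $N$ of its zeros lie in the open lower half-plane. ∎

**Lemma 3.7.** *For all even $N\ge2$ and all $\nu\ge N$ there is a polynomial $P\not\equiv0$ of degree at most $\nu+1$, divisible by $(1+x)^{m+2}$, such that*
$$\|P'\|\le1,\qquad P(1)\ge2a^2\left(1-O(N^{-2/3})\right).$$

*Proof of Lemma 3.7.* Write $\sum_jG_j(x)=U(x^2)$. Then $U$ has degree at most $\nu$, is divisible by $(1-y)^{m+1}$, and satisfies $0\le U\le1$ on $[0,1]$. Let
$$P(x):=\int_{-1}^xU\left(\frac{1-t}2\right)dt.$$
Since $0\le U\le1$ and $\int_0^1U(x^2)\,dx=T$, we have
$$P(1)=4\int_0^1xU(x^2)\,dx\ge4\int_0^Tx\,dx=2T^2.$$
Now apply Lemma 3.5(c). ∎

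## 4. Proof of the Theorems

*Proof of Theorem 2.4.* Let $\theta<1/3$ and fix $\theta'\in(\theta,1/3)$. Monotonicity in $k$ and Lemma 3.4 give
$$\liminf M_{n,k}\ge\liminf M_{n,\lfloor\theta'n\rfloor}\ge\min\left\{1,\frac1{2g(3\theta')}\right\}>\frac12.$$

Now let $\theta>1/3$. We use the following case of a theorem of Blatt, Saff, and Simkani [BSS-88]. Let $E$ be a continuum with connected complement and positive capacity. Suppose that monic polynomials $Q_d$ of degree $d$ have no zeros in the interior of $E$, and that $\|Q_d\|_E^{1/d}\to\operatorname{cap}E$. Then their normalized zero counting measures converge weak* to the equilibrium measure $\mu_E$.

Take $E:=tD^+\cup[-1,1]$ with $0<t<1$. The map $(1+z)/(1-z)$ sends the exterior of $D^+$ onto the sector $\pi/2<\arg\zeta<2\pi$. It sends $\infty$ to $-1$ and the diameter to the ray $\arg\zeta=2\pi$. Equilibrium measure is harmonic measure at $\infty$, so $\mu_{D^+}([-1,1])=1/3$. By the monotonicity of harmonic measure,
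$$\mu_E([-1,1])\le\mu_{tD^+}([-t,t])+\mu_{[-1,1]}(\{t<|x|\le1\})=\frac13+\frac2\pi\arccos t.$$
Fix $t$ so that the right-hand side is less than $\theta$. Then the interior of $D^+$ has $\mu_E$-measure greater than $1-\theta$.

Let $V_n$ be the monic Chebyshev polynomial of $E$ of degree $n-1$, so that $\|V_n\|_E^{1/(n-1)}\to\operatorname{cap}E$. Put
$$F_n:=1+\frac{V_n}{n^3\|V_n\|_E},\qquad P_n(x):=(1+x)F_n(x).$$
The polynomial $F_n$ has no zeros on $E$, and its monic multiple has norm at most $(n^3+1)\|V_n\|_E$ on $E$. The quoted theorem therefore shows that $P_n\in\mathcal F^c_{n,k}$ for large $n$. By Markov's inequality $\|F_n'\|\le1/n$. Hence $\|P_n'\|\to1$ and $\|P_n\|\to2$, and so $M_{n,k}\to1/2$. ∎

*Proof of Theorem 2.2.* For the lower bound let $P$, $L$, and $x_0$ be as in (3.6). We must show that $nL^2\le16(k+1)$.

Suppose first that $1-x_0>2L/3$. Apply (3.5) with $A=2$ and Lemma 3.3(a) with $\rho=2/3$. Since $1-\kappa\ge r^2/2=2L^2/9$, we get
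$$nL^2\le\frac92\left(3k+\frac4\pi\log3+\frac4{\sqrt5}\right)\le\frac92(3k+3.2)<16(k+1).$$

Otherwise take $\rho=17/18$ and $I=[1-\rho L,1]$, which contains $x_0$. We have $\frac2\pi\sqrt\rho\,\log72=2.645\ldots<8/3$. So (3.5) and the second bound of Lemma 3.3(b) give
$$n(1-\kappa)\le3k+\frac83\max\left\{1,\frac{3\kappa}{\sqrt2}\right\}.$$
Let $f(\kappa):=(1-\kappa)(1+\kappa)^2$. On $[0,1]$ we have $f(\kappa)\le32/27$ and $\kappa f(\kappa)<5/8$. The two maxima are attained at $1/3$ and at $(1+\sqrt{17})/8$, respectively. Since $\rho L=2(1-\kappa^2)$ and $\rho^2>8/9$, we conclude that
$$nL^2=\frac4{\rho^2}f(\kappa)\,n(1-\kappa)\le16k+12\max\left\{\frac{32}{27},\frac{15}{8\sqrt2}\right\}<16(k+1).$$

If $k/n\to\theta>1/3$, then $M_{n,k}\sqrt{(k+1)/n}\to\sqrt\theta/2$ by Theorem 2.4. Letting $\theta$ decrease to $1/3$ proves the statement about $1/\sqrt{12}$.

For the upper bound, the polynomial $1+x$ settles the case $k\ge n-1$. Let $1\le k<n$, $\nu:=\lfloor n/2\rfloor$, and $s:=\lceil k/2\rceil\le\nu$. Put
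$$B_j(y):=\binom{\nu-1}{j-1}y^{j-1}(1-y)^{\nu-j},\qquad P(x):=\nu\int_{x^2}^1\sum_{j=1}^s\frac{B_j(y)}{\sqrt j}\,dy.$$
Then $P$ has degree at most $2\nu$ and has at least $2(\nu-s+1)\ge n-k$ zeros at $\pm1$. Also $P(0)=\sum_{j\le s}j^{-1/2}\ge\sqrt s$. On $(0,1]$ we have $\sum B_j(y)\le1$ and $\sum B_j(y)/j\le1/(\nu y)$, so $\|P'\|\le2\sqrt\nu$ by the Cauchy–Schwarz inequality. Since $3s\ge k+1$, we obtain
$$M_{n,k}\le M_{n,k}^*\le\left(\frac{6n}{k+1}\right)^{1/2},\qquad1\le k\le n.\tag{4.1}$$

For $k=0$ and $n\ge2$ we use
$$(1-x^2)^{n/2}\quad(n\text{ even}),\qquad(1+ix)(1-x^2)^{(n-1)/2}\quad(n\text{ odd}).\tag{4.2}$$
These polynomials belong to $\mathcal F_{n,0}^c$ and equal $1$ at the origin. By the case $s=1$ above, the norms of their derivatives are at most $\sqrt{2n}$ and $1+2\sqrt{n-1}\le\sqrt{5n}$, respectively. ∎

*Proof of Theorem 2.3.* We may assume that $\|P\|=P(x_0)=1$ with $x_0\in[0,1]$. Put $M:=\|P'\|$ and $d:=1-x_0$, and suppose that $M<\sqrt{(n-1)/e}$.

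The zeros $z_1,\dots,z_n$ of $P$ lie in the closed unit disk. As Turán observed, this gives $|P'(1)|\ge\frac n2|P(1)|$, because $\operatorname{Re}\frac1{1-z_j}\ge\frac12$ whenever $z_j\ne1$. Hence $1\le|P(1)|+dM\le(2/n+d)M$. For $n\ge9$ it follows that
$$d>\left(\frac e{n-1}\right)^{1/2}-\frac2n\ge\frac1{\sqrt{n-1}}.\tag{4.3}$$
Write $1/(x_0-z_j)=a_j+ib_j$, numbered so that $b_1=\max b_j$. All $b_j$ are nonnegative. Since $x_0$ is an interior maximum point of $|P|$, we have $\sum a_j=0$.

Let $S$ be the real polynomial with $S(t)=\operatorname{Re}P(x_0+t)$ for real $t$. By the Hermite–Biehler argument, $S$ has only real zeros. Indeed, this is clear if all $z_j$ are real, and otherwise $|P(z)|\ne|P(\bar z)|$ for every nonreal $z$. Thus $S(t)=\prod_l(1-v_lt)$ with real $v_l$ and $\sum v_l=0$. Moreover,
$$B:=\sum_lv_l^2=-\operatorname{Re}P''(x_0)=\sum_ja_j^2+\sum_{j\ne j'}b_jb_{j'}\ge a_1^2+\sum_{j\ge2}(a_j^2+b_j^2).$$

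Put $y:=1/(1-x_0^2)$. The condition $|z_j|\le1$ is equivalent to $a_j^2+b_j^2\ge y(1-2x_0a_j)$. Hence
$$B\ge a_1^2+2x_0ya_1+(n-1)y\ge(n-1)y-x_0^2y^2=y(n-y).$$
By (4.3) we have $1\le y\le1/d\le n-1$, so $B\ge n-1$. With $t:=B^{-1/2}$, both points $x_0\pm t$ therefore lie in $[-1,1]$.

The numbers $s_l:=v_l^2t^2$ have sum $1$. Each is less than $1$, because $\sum v_l=0$. The relation $\sum v_l=0$ and the weighted inequality of the arithmetic and geometric means give
$$|S'(\pm t)|=\sqrt B\,S(\pm t)\sum_l\frac{s_l}{1\mp v_lt}\ge\sqrt B\prod_l(1\mp v_lt)^{1-s_l}.$$
We multiply these two inequalities and use $(1-s)\log(1-s)\ge-s$ to obtain
$$M^2\ge|S'(t)S'(-t)|\ge B\prod_l(1-s_l)^{1-s_l}\ge\frac Be\ge\frac{n-1}e.$$
This contradiction proves the lower bound.

For the two polynomials in (4.2), $|P'(x)|^2$ equals
$$n^2x^2(1-x^2)^{n-2}\qquad\text{and}\qquad\left((n-1)^2x^2+(1-nx^2)^2\right)(1-x^2)^{n-3},$$
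respectively. Since $1-x^2\le e^{-x^2}$, both expressions are at most $n/e+O(1)$ on $[-1,1]$. Hence $M_{n,0}^2=n/e+O(1)$. ∎

*Proof of Theorem 2.5.* The lower bound is contained in Lemma 3.4. By (4.1), we may assume in the upper bound that $k$ is large. Let $\theta:=k/n$.

If $g(\theta)\le1/4$, then $\theta<1/7$. Take $\nu:=\lfloor n/2\rfloor$, and let $N$ be the largest even integer not exceeding $k/2$. Then $\nu\ge5N$. The polynomial of Lemma 3.6 has at least $2(\nu-N+2)\ge n-k$ zeros at $\pm1$. Also $a^2\ge g(2N/n)\ge(2N/k)g(\theta)$. This gives
$$M^*_{n,k}\le\frac{1+O(k^{-2/3})}{\sqrt{g(\theta)}}.$$

If $g(\theta)>1/4$, take $\nu:=n-1$, and let $N$ be the largest even integer less than $k$. The polynomial of Lemma 3.7 has at least $n+1-N\ge n-k$ zeros at $-1$. Also $a^2\ge(N/k)g(\theta)$. This gives
$$M_{n,k}^*\le\frac{1+O(k^{-2/3})}{2g(\theta)}.\qquad∎$$

*Proof of Theorem 2.1.* Let $\theta:=k/n\le1/34$, and note that $\sqrt{g(2\theta)}=2\sqrt{k(n-k)}/n$. The inequality $2g(3\theta)\le\sqrt{g(2\theta)}$ is equivalent to
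$$9\theta(2-3\theta)^2\le1-\theta.$$
The left-hand side increases on $[0,1/34]$, and at $\theta=1/34$ the inequality reduces to $38025\le38148$. So the lower bound follows from Lemma 3.4.

By (4.1), we may again assume in the upper bound that $k$ is large. Take $\nu:=\lfloor n/2\rfloor$. Let $N$ be the largest even integer with $N+CN^{1/3}+1\le k$, where $C$ is the constant of Lemma 3.6. Then $N=k-O(k^{1/3})$ and $\nu\ge5N$.

The polynomial of Lemma 3.6 vanishes at $\pm1$ and has at least $n-1-N-CN^{1/3}\ge n-k$ zeros in $D^+$. Since $a^2\ge g(2N/n)\ge(N/k)g(2\theta)$, we conclude that
$$M_{n,k}\le\frac1{a(1-CN^{-2/3})}\le\frac n{2\sqrt{k(n-k)}}\left(1+O(k^{-2/3})\right).\qquad∎$$
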